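\documentclass[10pt, letterpaper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\heading}[1]{\bigskip\centerline{\underline{#1}.}\medskip}

\begin{document}

\centerline{\textbf{Some Knots Determined by Their Lens Space Surgeries}}
\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the Berge conjecture for certain infinite families of homology classes in lens spaces. They include the classes of the knots on the figure-eight fiber which attain Greene's upper bound for the genus. Nothing is assumed about the tunnel number, bridge number or symmetries of the knot. The general conjecture is not settled here.
\end{abstract}

Berge [Be] showed that every double-primitive knot in $S^3$ has an integer surgery yielding a lens space. The Berge conjecture asserts that there are no other such knots. We prove this when the dual knot lies in one of the homology classes described in Theorem 1. By a \underline{core} of a lens space we mean the core of a solid torus of a genus one Heegaard splitting.

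\medskip
\underline{Theorem 1}.
Let $k$ be a knot of genus $g$ in $S^3$ on which an integer surgery yields a lens space $M$ of order $p$. Suppose the dual knot $K$ in $M$ is homologous to $\lambda$ times a core, where $0<\lambda<p/2$,
\[
\lambda^2+\lambda\pm1\equiv0 \pmod p, \qquad\text{and}\qquad \lambda+1<\tfrac32\,(p-2g+1).
\]
Then $K$ is a 0 or 1-bridge knot in $M$, and $k$ is double-primitive.

\medskip
\underline{Corollary}.
Let $(p,\lambda)$ be $(5n^2+5n+1,\,5n+2)$ with $n\geq2$, or $(7n^2-5n+1,\,7n-3)$ with $n\geq3$. Up to mirror image, exactly one knot in $S^3$ has an integer surgery yielding a lens space of order $p$ in which the dual knot is homologous to $\lambda$ times a core.

\medskip
\underline{Remark}.
The two congruences are those of Berge's knots on the fibers of the trefoil and the figure-eight knot. Greene [Gr] proved that every integer lens space surgery has the homological data of a double-primitive knot. He also proved that, apart from surgery of order 5 on a trefoil, such a surgery on a nontrivial knot satisfies
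\[
2g-1\leq p-2\sqrt{(4p+1)/5}.
\]
The first family in the Corollary is the one by which he showed that this bound is sharp. His results do not determine the knot itself. The conjecture has been proved when $p\geq4g-1$ by Baker [Ba], when $g\leq5$ by Schmalian and Sivek [SS], and for tunnel number one knots by Li, Moriah and Pinsky [LMP]. The families in the Corollary lie at the opposite extreme from Baker's range, since $p/2g$ tends to 1.

We have not proved the Berge conjecture, even for all knots with the homological data of those on the two fibers. The inequality in Theorem 1 holds for only a sparse set of these classes. Theorems 2, 3 and 4 below do not use the congruences, however.

The proof runs as follows. We find an arc in the fiber of $k$ which closes up to a core $c$ of $M$ and has many disjoint images under the monodromy (Theorem 3). These images control the extreme part of the link Floer homology of $K\cup c$. This bounds the Thurston norm of the punctured meridian disk of the solid torus $M-c$ (Theorem 4). We then fill this solid torus in other ways, until $K$ acquires a Seifert surface small enough to make it 1-bridge (Theorem 2).

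\heading{Introductory Definitions and Lemmas}

Let $Y$ be a compact oriented 3-manifold whose boundary is empty or a torus, and let $J$ be a knot in $Y$. An oriented surface has \underline{coherent boundary} if, on each boundary torus, its boundary curves are essential and oriented alike. A \underline{spanning surface} for $J$ is a properly embedded oriented surface $S$ in the exterior of $J$ such that $S$ has coherent boundary, every component of $S$ meets $\partial N(J)$, and $\partial S$ crosses a meridian of $J$ in $\Delta>0$ points, all of one sign. We put
\[
m(S)=\Delta+\chi(S).
\]
A genus $g$ Seifert surface $F$ for $k$ is a spanning surface for $K$, with $m(F)=p-2g+1$.

Let $R$ be a properly embedded oriented surface in $Y$ with coherent boundary. Put $R$ in general position with respect to $J$ and $S$, with boundaries meeting minimally. The points of $R\cap J$ are \underline{vertices}, and the arcs of $R\cap S$ are \underline{edges}. The two ends of an edge are intersections of opposite sign. So an edge between two vertices joins vertices of opposite sign, and the edges which meet $\partial Y$ all end at vertices of the same sign.

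The edges cut $\partial S\cap\partial N(J)$ into \underline{corners}. Each corner runs along an arc of $J$ between consecutive vertices. A \underline{Scharlemann disk} is a disk component of $S$ cut along the edges which misses $\partial Y$ and has all its corners along the same arc of $J$. Its interior may meet $R$ in circles. If $x$ is a vertex, the components of $S$ cut along the $\Delta$ edges at $x$ are the \underline{$x$-faces}. Their Euler characteristics add up to $m(S)$, so at least $m(S)$ of them are disks.

The first lemma is due to Hayashi and Motegi [HM]. Matignon and Sayari [MS] applied it to Seifert surfaces.

\medskip
\underline{Lemma 1}.
If no edge at $x$ ends on $\partial Y$, then every $x$-face which is a disk contains a Scharlemann disk.

\underline{Proof}.
Such a disk $E$ misses $\partial Y$. Number the arcs of $J$ in order, starting from $x$. Going around a component of $E$ cut along the edges, call an edge an ascent if the corner after it has a larger number than the corner before it. An edge at $x$ is never an ascent. Any other edge is an ascent on exactly one of its sides. The number of components exceeds the number of interior edges by one, so some component has no ascent. All its corners have the same number. Q.E.D.

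\medskip
The next lemma is an elementary case of results in the sutured manifold theory of Scharlemann [Sc] and Taylor [T].

\medskip
\underline{Lemma 2}.
Let $Y$ be a rational homology solid torus, and suppose $J$ has a spanning surface $S$ with $m(S)>0$. Consider connected surfaces with coherent boundary which represent a generator of $H_2(Y,\partial Y)$. Among those of largest Euler characteristic there is one, $R$, such that all vertices have the same sign, every edge has an end on $\partial Y$, and no circle of $R\cap S$ bounds a disk in $S$.

\underline{Proof}.
Choose $R$ of largest Euler characteristic, then with fewest vertices, and then with fewest circles in $R\cap S$.

Suppose a circle bounds a disk in $S$, and surger $R$ along an innermost such disk. If the result is disconnected, one component is closed, because $R$ has coherent boundary and represents a generator. Discard that component. The remaining surface contradicts the choice of $R$.

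Suppose $\sigma$ is a Scharlemann disk, with corners along the arc $H$ of $J$. Tube $R$ along $H$. The curve $\partial\sigma$ always crosses the tube in the same direction, so it does not separate the tubed surface. Compressing along $\sigma$ gives a connected surface with the same boundary and Euler characteristic as $R$, and with two fewer vertices. So there is no Scharlemann disk.

By Lemma 1, every vertex now has an edge ending on $\partial Y$. Hence all vertices have the same sign, and no edge joins two of them. Q.E.D.

\heading{Knots in a solid torus}

The following theorem extends the argument of Gabai [Ga2], in which $S$ is a punctured meridian disk of a solid torus obtained by surgery on $J$.

\medskip
\underline{Theorem 2}.
Let $J$ be a knot of nonzero winding number in a solid torus $V$, and suppose no ball meets $J$ in a single knotted arc. If $J$ has a spanning surface $S$ with $m(S)>0$, then $J$ is isotopic to the union of an arc in $\partial V$ and an unknotted arc in $V$.

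\underline{Proof}.
Let $R$ be the meridian disk given by Lemma 2. The edges at a vertex cut $R$ into sectors. We claim there is a vertex $x$ such that all other vertices lie in one sector of $x$. If some vertex does not have this property, choose a minimal sector among the occupied sectors of such vertices. Any vertex inside it will serve as $x$. The edges at $x$ are then mutually parallel in $R-J$.

Let $E$ be an $x$-face which is a disk. The edges at $x$ divide the rest of $\partial E$ into sides, which lie alternately on $\partial N(J)$ and on $\partial V$. Each side on $\partial N(J)$ runs once along the whole of $J$. Each edge inside $E$ joins sides of different kinds.

There is a side $s$ on $\partial N(J)$ all of whose edges end on the sides adjacent to $s$. For if some edge joins nonadjacent sides, an outermost such edge cuts off a disk containing a whole side on $\partial N(J)$, and this side will do.

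The edges along $s$ therefore form at most two families of parallel edges, the first starting with an edge at $x$ and the last ending with one. The strips of $E$ swept out by these families run along all of $J$, except for at most one arc $H$ between consecutive vertices. (If no arc is omitted, omit one.) Join the strips at $x$ by the empty sectors between their two edges there. We obtain an embedded disk across which $J-H$ can be pushed into $\partial V$.

What remains of $J$ is $H$ together with two edges. This arc lies in the ball obtained by cutting $V$ along $R$, so it is unknotted by hypothesis. Q.E.D.

\heading{An arc in the fiber which closes up to a core}

In this section and the next, $K$ is a hyperbolic knot generating the first homology of a lens space $M$ of order $p$. We assume that its exterior $X$ fibers over the circle with connected fiber $F$, and that
\[
m=m(F)=p+\chi(F)>4.
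\]
We identify $X$ cut along $F$ with $F\times[0,1]$ so that the vertical arcs in the boundary join up to form meridians of $K$. A \underline{monodromy} is the gluing map of such an identification. It may be changed by any isotopy fixing $\partial F$, and it cyclically permutes the $p$ points in which each of these meridians meets $\partial F$.

\medskip
\underline{Lemma 3}.
Let $T$ be a Heegaard torus of $M$, and let $\sigma\subset F$ be a Scharlemann disk for $T$ with $n$ corners along the arc $H$ of $K$, where $1<n<p$. Then some arc in $\sigma$ joining two corners becomes isotopic to a core of $M$ when its ends are joined across $N(H)$.

\underline{Proof}.
Let $W$ be the solid torus bounded by $T$ which contains $H$. We ignore the rest of $K$. Let $\Gamma$ be the union of the edges of $\sigma$ and the two disks $N(H)\cap T$.

First, surgery on $T$ along a disk missing $\Gamma\cup N(H)$ cannot produce a sphere containing $\Gamma$. If it did, we could remove the circles in which $\sigma$ meets this sphere, since $\Gamma$ is connected. A neighborhood of the sphere, $N(H)$ and $\sigma$ would then be a punctured lens space of order $n$ in $M$, which is impossible.

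Now remove those circles of $\sigma\cap T$ which bound disks in $T-\Gamma$, by replacing subdisks of $\sigma$. No circle can remain, since one innermost on $\sigma$ would contradict the previous paragraph. So we may assume $\sigma\subset W$.

The exterior of $H$ in $W$ has compressible boundary, and so does $W$, which is obtained from it by adding a 2-handle. By the handle addition lemma [Ja], $T-H$ is compressible in $W-H$. A compressing disk either is a meridian disk of $W$ or cuts off a ball containing $H$. In either case some meridian disk $D$ of $W$ misses $H$.

Remove the circles of $\sigma\cap D$. By the second paragraph, some arcs remain. If $n\geq3$, surger $\sigma$ along an outermost subdisk of $D$, and keep a piece with at least two corners. This piece meets $D$ in fewer arcs, and the second paragraph applies to it as well. So we eventually reach a disk with exactly two corners. An arc joining them can be chosen to miss all the new subdisks, and so lies in the original $\sigma$.

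The two corners run along $H$ in the same direction. Joining them across $N(H)$ therefore gives a M\"obius band properly embedded in $W$. Its center line is a core of $W$. Q.E.D.

\medskip
\underline{Theorem 3}.
There are a monodromy $\psi$, an integer $N\geq m/4$, and an arc $a$ in $F$ with both ends on one meridian of $K$, such that:

(i) the arcs $a,\psi(a),\dots,\psi^{N-1}(a)$ are pairwise disjoint;

(ii) the union of $a$ with either arc of this meridian is isotopic to a core of $M$.

\underline{Proof}.
Since $K$ is hyperbolic, it does not lie on a Heegaard torus. So thin position gives a Heegaard torus $T$, meeting $K$ in $t>0$ points, such that every edge of $T\cap F$ is essential in $F$ ([Ga1], [Ri]; see also [Ba]). Since $F$ is incompressible, we may assume no circle of $T\cap F$ bounds a disk in $T\cap X$.

The $pt/2$ edges cut $T\cap X$ into regions. The boundary of a region meets $\partial X$ in vertical arcs, which we call angles. There are $p$ angles at each vertex. A region which is a disk has an even number $2r$ of angles and is properly embedded in $F\times[0,1]$. Isotope these disks, fixing their boundaries, so that the height function has only saddles on them, at distinct heights [Ro]. A disk with $2r$ angles then has $r-1$ saddles. The level set through a saddle has four ends, which lie on angles.

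Let $s$ be the number of saddles, and let $u$ be the number of angles of regions which are not disks. Since $\chi(T\cap X)=-t$, we have $s+u/2\leq t$. So there is a vertex $x$ with
\[
s_x+2u_x\leq4,
\]
where $s_x$ counts the ends of saddles at $x$, and $u_x$ counts the angles at $x$ of regions which are not disks.

We follow the $p$ edges at $x$ from the bottom of $F\times[0,1]$ to the top. At the bottom, delete the $u_x$ edges which start at angles of regions that are not disks. The others move by an isotopy fixing $\partial F$, except for $s_x$ exchanges at the saddles. In an exchange we insert a new arc, with interior disjoint from the present arcs and with the same initial point as one of them, and we then delete that one. At the top, insert the $u_x$ missing edges.

Carry the $x$-faces along. When an arc is inserted, discard the face carried in the complementary component which it enters. When one of the initial deletions merges two components, discard one of their faces. The deletion in an exchange involves a piece of the component just entered, so it never brings two surviving faces together. Thus at most $s_x+2u_x\leq4$ faces are discarded, and the others arrive in distinct $x$-faces.

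This gives a monodromy $\psi$ and an injection $f$, defined on all but at most four of the $x$-faces, such that $\psi(E)\subset f(E)$. The $x$-faces fall into cycles of $f$ and at most four paths.

No disk $E$ lies on a cycle. Indeed, $E$ contains a finite nonempty set of isotopy classes of essential arcs of $F$, and a power of $\psi$ would permute them, although $\psi$ is isotopic to a pseudo-Anosov map. So some path contains at least $m/4$ disks. Let $E$ be the first of these. Then $E,\psi(E),\dots,\psi^{N-1}(E)$ lie in distinct $x$-faces, for some $N\geq m/4>1$.

By Lemma 1, $E$ contains a Scharlemann disk. It has more than one corner, since the edges are essential. It has fewer than $p$, since $E$ and $\psi(E)$ lie in different faces. Take $a$ to be the arc given by Lemma 3, with its ends on one meridian. Q.E.D.

\heading{The meridian disk of the complement of the core}

Let $\pi$ be the meridian containing the ends of $a$. Close $a$ up along the shorter arc of $\pi$, and push it into $X$ to get a core $c$. Then $c$ meets $F$ in $w$ points of the same sign, where $w\leq p/2$. One end of $a$ is the image of the other under $\psi^w$, so $N\leq w$.

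Let $V$ be the solid torus exterior to $c$. The knot $K$ has winding number $w$ in $V$. Let $Z$ be the exterior of $K\cup c$, let $D\in H_2(Z,\partial Z)$ be the class of a punctured meridian disk of $V$, and let $\|\cdot\|$ be the Thurston norm of $Z$.

We use sutured Floer homology with coefficients in $\mathbb F=\mathbb Z/2$. A properly embedded oriented surface gives it a relative integer grading. The \underline{width} is the difference between the highest and lowest degrees which occur. We need the following facts.

\smallskip
(a) Suppose $\partial S$ crosses the sutures $2\nu$ times, and the components of $\partial S$ which miss the sutures are essential curves on one torus, oriented alike. Then the width is at most $\nu-\chi(S)$ [Ju2]. For an irreducible link exterior in a rational homology sphere, with two meridional sutures on each torus, the group is link Floer homology. In this case equality holds if $S$ has coherent boundary, has no closed components, and has the largest Euler characteristic in its class [N2].

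(b) Surgeries on a knot along three slopes at pairwise distance one give an exact triangle [GW]. The triangle respects the grading defined by any surface having algebraic intersection zero with the knot.

(c) Decomposition along a product disk or a separating product annulus does not change the group [Ju1], [N1].

(d) The link Floer homology of $K\cup c$ is a basis for a complex over $\mathbb F[U_1,V_1,U_2,V_2]$ whose differential vanishes modulo the variables. There is one variable for each of the two basepoints on each component. If one variable is set equal to 1 and the others to 0, the homology is two copies of the knot Floer homology of the other component. Its Alexander grading is shifted by plus or minus half the linking number, with opposite signs for the two basepoints. Link Floer homology is symmetric under reversal of both Alexander gradings [OS]. There is a similar complex over $\mathbb F[U,V]$ for a knot.

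\smallskip
The next lemma is the argument by which Hedden [H] and Rasmussen [Ra] show that dual knots have the smallest possible Floer homology.

\medskip
\underline{Lemma 4}.
Let $C$ be a finitely generated free complex over $\mathbb F[U,V]$ whose differential vanishes modulo $(U,V)$. Suppose its generators lie on at most two consecutive levels, and that a term $U^iV^j$ of the differential lowers the level by $i-j$. If both specializations $(U,V)=(1,0)$ and $(0,1)$ have homology of rank $\varepsilon\leq1$, then $C$ has rank $\varepsilon$.

\underline{Proof}.
The specializations are a map $\partial_U$ from the upper level to the lower and a map $\partial_V$ in the other direction. Both have the largest possible rank. If both levels were occupied, one of $\partial_U\partial_V$ and $\partial_V\partial_U$ would be nonzero. But these are the coefficients of $UV$ in $\partial^2$ on the two levels. Q.E.D.

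\medskip
Suppose a knot in a lens space has a spanning surface $S$ with $m(S)>0$. By (a), each spin$^c$ summand of its complex lies on two consecutive levels. By Lemma 4 the knot is \underline{Floer simple}, which means that each summand has rank one. In particular $K$ is Floer simple.

\medskip
\underline{Theorem 4}.
If $w<m+2N$, then $\|D\|\leq w-1$.

\underline{Proof}.
Let $h$ be the knot Floer homology of $K$, and let $H$ be the link Floer homology of $K\cup c$. Write $\theta$ for the grading defined by $F$, and $\delta$ for the symmetric grading defined by $D$. The variables $U_1$ and $V_1$ of $K$ lower and raise $\theta$ by $p$ and preserve $\delta$. The variables of $c$ change $\delta$ by $p$ and preserve $\theta$.

Put $L=2p-m$. By (a), we may take the extreme degrees of $h$ to be $0$ and $L$. There is one generator of $h$ in each residue class mod $p$. By (a) and (d), the extreme $\theta$-degrees of $H$ are $0$ and $L+w$. We name the variables of $c$ so that setting $U_2=1$ gives two copies of $h$ with no shift of degree, and we orient $D$ so that $U_2$ lowers $\delta$.

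Since $c$ is a core, its knot Floer homology occupies $p$ consecutive degrees. So setting $U_1=1$ or $V_1=1$, and the other variables equal to 0, gives homology whose $\delta$-degrees lie in the interval
\[
I=\left[-\tfrac12(p+w-1),\ \tfrac12(p+w-1)\right].
\]
By (a), it suffices to show that all of $H$ has $\delta$-degree in $I$.

\smallskip
\underline{Step 1}. \emph{If $j<N$, the rank of $H_j$ is twice the rank of $h_j$.} Here subscripts denote $\theta$-degree. We use an exact triangle for drilling out an arc, of the kind used by Li and Ye [LY].

Let $a$ flow under the suspension of $\psi$ for time $N-1$. By Theorem 3, it sweeps out an embedded strip with two sides on $\pi$. Let $Y$ be the complement in $X$ of a thin neighborhood of this strip. Then $\partial Y$ is obtained from $\partial X$ by attaching a tube, and $F\cap Y$ is $F$ cut along $N$ arcs.

The feet of the tube cut $\pi$ into two arcs. Close each of them up by an arc running diagonally across a face of the strip, using a different face for each. There are two ways to do this. Together with a second meridian of $K$, these give two systems of sutures $\gamma_+$ and $\gamma_-$ on $\partial Y$. They differ by a Dehn twist about a meridian $\zeta$ of the tube. In each system the three sutures cross $F$ in $w$, $p-w$ and $p$ points, and the first is isotopic in $X$ to $c$. By (a), the sutured Floer homologies $Q^\pm$ of $(Y,\gamma_\pm)$ have width at most $L-N$.

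Push $\zeta$ slightly into $Y$, and frame it by $\partial Y$. One of the surgeries $\pm1$ on $\zeta$ turns $(Y,\gamma_+)$ into $(Y,\gamma_-)$. After $0$-surgery, $\zeta$ bounds a product disk, and decomposing along it gives $X$ with two meridional sutures. So $Q^+$, $Q^-$ and $h$ form a graded exact triangle.

Since $h_0$ and $h_L$ are nonzero, one of $Q^\pm$ is nonzero in degree $0$ and the other in degree $L$. Let $Q^+$ be the former. Then $Q^-$ vanishes in degrees below $N$, and
\[
Q^+_j\cong h_j\qquad(j<N).
\]

Now take $c$ to be a push-off of the first suture of $\gamma_+$, lying deeper in $Y$ than $\zeta$. Remove $c$ from all three manifolds, and add two meridional sutures on it. This gives a graded exact triangle of groups $G^+$, $G^-$ and $H$, where $G^\pm$ have width at most $L+w-N$.

The two triangles can be computed from the same Heegaard diagrams, with two extra basepoints on $c$. Allowing disks to cross the basepoint belonging to $U_2$ preserves $\theta$, and replaces each new group by two copies of the old one. In particular $G^+_0\neq0$. Since $H_{L+w}\neq0$, it follows that $G^-_{L+w}\neq0$. So $G^-$ vanishes in degrees below $N$, and
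\[
G^+_j\cong H_j\qquad(j<N).
\]

Because $c$ is parallel to a suture of $\gamma_+$, a product annulus splits the manifold defining $G^+$ into $(Y,\gamma_+)$ and the exterior of a Hopf link with meridional sutures. The homology of the latter has four generators, of relative $\theta$-degrees $0,0,w,w$. By (c), $G^+$ is the tensor product of this group with $Q^+$. Both $G^+$ and $Q^+$ have lowest degree $0$, and $N\leq w$. This proves Step 1.

\smallskip
\underline{Step 2}. \emph{If $j<N$, then $H_j$ has $\delta$-degrees in $I$.}

Suppose $H_j\neq0$. By Step 1, $h_j\neq0$ and $H_j$ has rank two. Set $U_2=1$ and $V_2=0$, and take the generators with $\theta\equiv j \pmod p$. Let $C$ and $C'$ be the complexes obtained by also setting $(U_1,V_1)=(1,0)$ and $(0,1)$ respectively.

Both are filtered by $\theta$, and $j$ is the lowest level. The homology of the associated graded complex has rank two and lies in degree $j$. So the inclusion of $H_j$ in $C$ and the projection of $C'$ onto $H_j$ induce isomorphisms on homology, and the differential on $H_j$ is zero.

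Both complexes are also filtered by $\delta$, with graded homology in $I$. Hence a cycle of $C$ lying below $I$ is a boundary, so no generator of $H_j$ lies below $I$. Every homology class of $C'$ has a representative with no term above $I$, so no generator of $H_j$ lies above $I$. This proves Step 2.

\smallskip
\underline{Step 3}. Suppose some generator of $H$ has $\delta$-degree $\delta_0\notin I$. With $U_2=V_2=0$, the generators of this degree form a complex over $\mathbb F[U_1,V_1]$, both of whose specializations are acyclic. By Lemma 4, two of these generators have $\theta$-degrees differing by at least $2p$.

All $\theta$-degrees lie in $[0,\,2p+w-m]$. So one of these two generators lies within $(w-m)/2<N$ of an end of this interval. By symmetry we may assume it is the lower end. This contradicts Step 2. Q.E.D.

\heading{Other fillings of the solid torus}

A \underline{simple knot} in a lens space is the union of two arcs, one in each meridian disk of the standard genus one diagram. It is Floer simple and is determined by its homology class. The Alexander gradings of a Floer simple knot in a lens space depend only on its homology class [Ra], [NW]. By (a), so does the largest Euler characteristic of a connected spanning surface. We compute this number in the cases we need.

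Let $q>2$, let $w=q\pm1$, and let $P>q+1$ be prime to $q$. With the same choice of sign, put
\[
\nu(P)=\min\{\,x+y\ :\ x\geq0,\ y\geq1,\ x\equiv\pm qy \pmod P\,\}.
\]

\underline{Lemma 5}.
Suppose a lens space of order $P$ has cores $c_1$ and $c_2$ with $[c_2]=\pm q[c_1]$. Let $J$ be a Floer simple knot with $[J]=\pm w[c_1]$. Let $R$ be a connected spanning surface for $J$ of largest Euler characteristic, crossing a meridian $r$ times. Then
\[
-\chi(R)=\frac rP\,\bigl(P-2\nu(P)\bigr).
\]
Moreover $\nu(P+q)\geq\nu(P)\geq\min\{w,P/q\}$.

\underline{Proof}.
We may assume $J$ is simple. Label the intersection points of the standard diagram by residues mod $P$, in order along one curve, so that the other curve passes from $i$ to $i+q$. Let $f$ be the Alexander grading, scaled so that a meridian has degree $P$. Then $f(i+q)-f(i)$ equals $w-P$ when $i+q$ lies in a certain block of $w$ consecutive residues, and equals $w$ otherwise [Ra].

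Write $[i]$ for the least nonnegative residue of $i$. If $w=q+1$ and the block is $\{0,\dots,q\}$, a solution is $f(qy)=[qy]+y$ for $1\leq y\leq P$. If $w=q-1$ and the block is $\{1,\dots,q-1\}$, a solution is $f(qy)=-[-qy]-y$. The numbers $[\pm qy]+y$ are symmetric about $P$. So $f$ has width $2P-2\nu(P)$, and the formula follows from (a).

A minimizing pair satisfies $qy\mp x=iP$ with $i\geq0$. If $i=0$, then $x+y\geq q+1\geq w$. If $i\geq1$, then $x+y\geq P/q$. Finally, let $(x,y)$ be minimizing for $P+q$, with $qy\mp x=i(P+q)$. If $x\geq P$, then $x+y>P\geq\nu(P)$. Otherwise $(x,y-i)$ is an admissible pair for $P$. Q.E.D.

\medskip
\underline{Proof of Theorem 1}.
The nonhyperbolic knots with lens space surgeries are the unknot, torus knots and certain cables of torus knots, and their integer lens space surgeries are Berge's [Mo], [BL], [Wu]. So assume $k$ is hyperbolic. It is fibered [N1], and $m=p-2g+1>4$ by Greene's inequality. Thus the last two sections apply.

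Intersection with $F$ identifies $H_1(M)$ with $\mathbb Z/p$ and takes $K$ to $\pm1$. It takes the given core to $\pm\lambda^{-1}\equiv\pm(\lambda+1)$. The two cores have linking number $\pm1/p$, so it takes the other core to $\pm\lambda$. Hence $K$ is homologous to the sum of the two cores, suitably oriented, and the core $c$ of the last section has
\[
w\leq\lambda+1<\tfrac32m\leq m+2N.
\]

It suffices to find a spanning surface $S$ for $K$ in $V$ with $m(S)>0$. For then $K$ is 0 or 1-bridge in $M$ by Theorem 2, and $k$ is double-primitive by [Be, proof of Theorem 2]. If $w<m$, we can take $S=F\cap V$. So assume $w\geq m$.

Let $\mu$ be the meridian of $c$, oriented to represent $p$ in $H_1(V)=\mathbb Z$. Since $K$ is homologous to the sum of the cores, $c$ has a longitude $\ell$ representing $q=w\pm1$. For a curve $\rho$ on $\partial V$, let $F_\rho\in H_2(Z,\partial Z)$ be the unique class whose boundary on $\partial V$ is $w\rho$. Then $F_\mu$ is the class of $F\cap V$, and $pF_\ell=qF_\mu\pm wD$. By Theorem 4,
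\[
\|F_\ell\|\leq\frac{q(p-m+w)+w(w-1)}{p}=q+e,\qquad e=\frac{q(w-m)+w(w-1)}{p}.
\]
Since $w-m<w/3$, $q\leq w+1$ and $p\geq2w$, we have $e<2w/3<m$.

For $j\geq0$, let $M_j$ be the lens space obtained by filling $V$ along $\rho_j=\mu+j\ell$. It has order $P_j=p+jq$, and the core $c_j$ of the new solid torus is homologous to $\ell$. Put $m_j=2\nu(P_j)$. By Lemma 5,
\[
m=m_0\leq m_1\leq m_2\leq\cdots,
\]
and $m_j>w$ for large $j$. We show by induction that
\[
\|F_{\rho_j}\|\leq P_j-m_j+w.
\]

This holds for $j=0$. If it holds for $j-1$, then
\[
\|F_{\rho_j}\|-w\leq P_j-m_{j-1}+e<P_j.
\]
Take a norm-minimizing surface in the class $F_{\rho_j}$, with coherent boundary and no closed components, and cap off its $w$ boundary curves on $\partial V$. The result is a spanning surface $S$ for $K$ in $M_j$ with $m(S)>0$. So $K$ is Floer simple in $M_j$, and Lemma 5 applies to it.

Now apply Lemma 2 to the knot $c_j$ in the exterior of $K$ in $M_j$. A norm-minimizing surface in the class $D$ is a spanning surface for $c_j$, with $\Delta=P_j$ and $\chi\geq1-w$. We obtain a spanning surface $R$ for $K$ as in Lemma 5 which meets $c_j$ in points of one sign. There are $rw/P_j$ such points. So $R\cap V$ represents $(r/P_j)F_{\rho_j}$, and
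\[
-\chi(R\cap V)=\frac r{P_j}\,(P_j-m_j+w).
\]
This completes the induction. Once $m_j>w$, the surface $R\cap V$ has $m(R\cap V)>0$, as required. Q.E.D.

\heading{The two families}

\underline{Proof of the Corollary}.
The dual knot is Floer simple [H], [Ra], so Lemma 5 gives $m=2\nu(p)$. We use the case $w=q+1$, where $\nu(p)$ is the least of $q+1$ and the numbers
\[
\lceil ip/q\rceil+\bigl(q\lceil ip/q\rceil-ip\bigr),\qquad i\geq1.
\]

In the first family $\lambda^2+\lambda-1=5p$. Take $w=\lambda$ and $q=5n+1$, so that $p=nq+4n+1$. The value for $i=1$ is $2n+1$, and the others are larger. So $m=4n+2$, and $\lambda+1=5n+3<3m/2$.

In the second family $\lambda^2+\lambda+1=7p$. Take $w=\lambda+1$ and $q=7n-3$, so that $p=(n-1)q+5n-2$. The value for $i=1$ is $3n-1$, the value for $i=2$ is $6n-2$, and the others are at least $3n$. So $m=6n-2$, and $\lambda+1=7n-2<3m/2$.

By Theorem 1, the knot is double-primitive, so its dual is simple [Be]. The lens space is $L(p,\pm\lambda^2)$. Thus $(p,\lambda)$ determines the knot exterior, and hence the knot up to mirror image [GL].

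Such knots exist. In Berge's coordinates they are the curve $(n,3n+1)$ on the fiber of the figure-eight knot and the curve $(n,2n-1)$ on the fiber of the trefoil. Q.E.D.

\medskip
The main restriction in this argument comes from the hypothesis $w<m+2N$ of Theorem 4 together with the estimate $N\geq m/4$ of Theorem 3. This suggests the following question.

\medskip
\underline{Question}.
Can the arc of Theorem 3 always be chosen so that $2N>w-m$?

\medskip
The table lists the members of the two families with $p\leq500$. They all appear in the table of [Be].

\begin{center}
\begin{tabular}{||c|c|c|c|c|c|c|c|c||}\hline
\multicolumn{9}{||c||}{Figure-eight fiber}\\ \hline
$p$&31&61&101&151&211&281&361&451\\
$\lambda$&12&17&22&27&32&37&42&47\\
$g$&11&24&42&65&93&126&164&207\\ \hline
\multicolumn{9}{||c||}{Trefoil fiber}\\ \hline
$p$&49&93&151&223&309&409&&\\
$\lambda$&18&25&32&39&46&53&&\\
$g$&17&36&62&95&135&182&&\\ \hline
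\end{tabular}
\end{center}

\underline{References}.

{\small
\begin{description}\setlength{\itemsep}{0pt}
\item[{[Ba]}] K. Baker, Small genus knots in lens spaces have small bridge number, \emph{Algebr. Geom. Topol.} 6 (2006).
\item[{[Be]}] J. Berge, Some knots with surgeries yielding lens spaces, arXiv:1802.09722.
\item[{[BL]}] S. Bleiler and R. Litherland, Lens spaces and Dehn surgery, \emph{Proc. Amer. Math. Soc.} 107 (1989).
\item[{[Ga1]}] D. Gabai, Foliations and the topology of 3-manifolds III, \emph{J. Differential Geom.} 26 (1987).
\item[{[Ga2]}] D. Gabai, Surgery on knots in solid tori, \emph{Topology} 28 (1989).
\item[{[GL]}] C. Gordon and J. Luecke, Knots are determined by their complements, \emph{J. Amer. Math. Soc.} 2 (1989).
\item[{[Gr]}] J. Greene, The lens space realization problem, \emph{Ann. of Math.} 177 (2013).
\item[{[GW]}] J. E. Grigsby and S. Wehrli, On the colored Jones polynomial, sutured Floer homology, and knot Floer homology, \emph{Adv. Math.} 223 (2010).
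\item[{[H]}] M. Hedden, On Floer homology and the Berge conjecture on knots admitting lens space surgeries, \emph{Trans. Amer. Math. Soc.} 363 (2011).
\item[{[HM]}] C. Hayashi and K. Motegi, Only single twist on unknots can produce composite knots, \emph{Trans. Amer. Math. Soc.} 349 (1997).
\item[{[Ja]}] W. Jaco, Adding a 2-handle to a 3-manifold: an application to property R, \emph{Proc. Amer. Math. Soc.} 92 (1984).
\item[{[Ju1]}] A. Juh\'asz, Floer homology and surface decompositions, \emph{Geom. Topol.} 12 (2008).
\item[{[Ju2]}] A. Juh\'asz, The sutured Floer homology polytope, \emph{Geom. Topol.} 14 (2010).
\item[{[LMP]}] T. Li, Y. Moriah and T. Pinsky, Tunnel number one knots satisfy the Berge conjecture, arXiv:1701.01421.
\item[{[LY]}] Z. Li and F. Ye, Instanton Floer homology, sutures, and Heegaard diagrams, \emph{J. Topol.} 15 (2022).
\item[{[Mo]}] L. Moser, Elementary surgery along a torus knot, \emph{Pacific J. Math.} 38 (1971).
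\item[{[MS]}] D. Matignon and N. Sayari, Longitudinal slope and Dehn fillings, \emph{Hiroshima Math. J.} 33 (2003).
\item[{[N1]}] Y. Ni, Knot Floer homology detects fibred knots, \emph{Invent. Math.} 170 (2007).
\item[{[N2]}] Y. Ni, Link Floer homology detects the Thurston norm, \emph{Geom. Topol.} 13 (2009).
\item[{[NW]}] Y. Ni and Z. Wu, Heegaard Floer correction terms and rational genus bounds, \emph{Adv. Math.} 267 (2014).
\item[{[OS]}] P. Ozsv\'ath and Z. Szab\'o, Holomorphic disks, link invariants and the multi-variable Alexander polynomial, \emph{Algebr. Geom. Topol.} 8 (2008).
\item[{[Ra]}] J. Rasmussen, Lens space surgeries and L-space homology spheres, arXiv:0710.2531.
\item[{[Ri]}] Y. Rieck, Heegaard structures of manifolds in the Dehn filling space, \emph{Topology} 39 (2000).
\item[{[Ro]}] R. Roussarie, Plongements dans les vari\'et\'es feuillet\'ees et classification de feuilletages sans holonomie, \emph{Publ. Math. IH\'ES} 43 (1974).
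\item[{[Sc]}] M. Scharlemann, Sutured manifolds and generalized Thurston norms, \emph{J. Differential Geom.} 29 (1989).
\item[{[SS]}] M. Schmalian and S. Sivek, Lens space surgeries on knots of small genus, arXiv:2609.39260.
\item[{[T]}] S. Taylor, Exceptional surgeries on knots with exceptional classes, arXiv:1305.1597.
\item[{[Wu]}] Y.-Q. Wu, Cyclic surgery and satellite knots, \emph{Topology Appl.} 36 (1990).
\end{description}}

\end{document}
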